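\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}

\begin{document}

\title[Drift dominated by capacity]
{Elliptic equations and diffusions with drift dominated by Lipschitz harmonic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $L=\Delta+b^{i}D_{i}$ and the associated It\^o equation assuming only that $\int_{E}|b|\,dx\leq\varepsilon\kappa(E)$ for small compact sets $E$, where $\kappa$ is the Lipschitz harmonic capacity. We prove the solvability of $\lambda u-Lu=f$, weak existence, and weak uniqueness, the latter being unconditional for $d=2$ and conditional for $d\geq3$. The assumption is necessary for two basic estimates. For $d\geq3$, testing it on balls alone does not even guarantee existence. In the plane we find all weights for which the Aleksandrov--Krylov estimate holds, and show that a compact set can carry a singular drift if and only if it has positive analytic capacity.
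\end{abstract}

\maketitle

\mysection{Introduction}

Fix an integer $d\geq2$ and a Borel function $b:\bR^{d}\to\bR^{d}$. This article deals with the operator
$$
Lu=\Delta u+b^{i}D_{i}u
$$
and with It\^o's equation
\begin{equation}\label{sde}
x_{t}=x+\sqrt2\,w_{t}+\int_{0}^{t}b(x_{s})\,ds,
\end{equation}
where $w_{t}$ is a $d$-dimensional Wiener process. By a solution of \eqref{sde} we mean a weak one with $\int_{0}^{t}|b(x_{s})|\,ds<\infty$ (a.s.) for all $t$. We ask how large $|b|$ can be when nothing is assumed about the direction of $b$.

Our answer uses a capacity. Let $K(x)=c_{d}x/|x|^{d}$, where $c_{d}$ is such that $\Div K=\delta_{0}$. For compact $E\subset\bR^{d}$ set
$$
\kappa(E)=\sup\{\sigma(E):\sigma\geq0,\ \operatorname{supp}\sigma\subset E,\ \|K*\sigma\|_{L_{\infty}}\leq1\}.
$$
By theorems of X. Tolsa \cite{To03} and A. Volberg \cite{Vo03}, $\kappa$ is comparable to the Lipschitz harmonic capacity and, if $d=2$, to the analytic capacity. In particular, for $d=2$ we have $\kappa(E)=0$ if and only if $E$ is removable for bounded analytic functions. Denote by $[b]_{\rho}$ the least constant such that
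\begin{equation}\label{cap}
\int_{E}|b|\,dx\leq[b]_{\rho}\,\kappa(E)\quad\text{for all compact $E$ with }\operatorname{diam}E\leq\rho .
\end{equation}
We write $[b]=[b]_{\infty}$ and use the same notation for scalar functions. Four things are proved.

(A) If $[b]_{\rho}\leq\varepsilon(d)$ for some $\rho>0$, then $\lambda u-Lu=f$ is uniquely solvable for large $\lambda$, and \eqref{sde} has a solution for every $x$. This solution is strong Markov, is the limit of the usual approximations, and is unique in law among solutions satisfying a weighted Krylov estimate (Theorems \ref{pde} and \ref{main}). For $d=2$ it is unique among all solutions (Theorem \ref{uncond}).

(B) The capacity condition is necessary and sufficient, up to constants, for the expected total drift to be comparable to its Brownian value (Theorem \ref{born}). It is also necessary, and for $d=2$ sufficient, for the Aleksandrov--Krylov estimate (Theorems \ref{nec} and \ref{plane}).

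(C) A compact subset of the plane is removable for bounded analytic functions if and only if Brownian motion cannot be perturbed by a continuous process of bounded variation acting only on this set (Theorem \ref{painleve}).

(D) If \eqref{cap} is tested only on balls, it becomes the Morrey condition with exponent one. For $d\geq3$ this condition, even with a vanishing constant, does not imply that \eqref{sde} has a solution (Theorem \ref{balls}).

These results have limits. We rely on $K$ being odd and say nothing about VMO leading coefficients. For $d\geq3$ we do not know whether the uniqueness is unconditional. The necessity in (B) concerns estimates that are uniform over a family of drifts, and not the solvability of an individual equation.

For $d=1$ it is classical that $b\in L_{1,\loc}$ suffices for weak uniqueness (see \cite{ES85}). For $d\geq2$ N.I. Portenko \cite{Po90} treated $b\in L_{p}$ with $p>d$, and drifts concentrated on smooth hypersurfaces. R.F. Bass and Z.-Q. Chen \cite{BC03} (2003) proved weak existence and uniqueness for drifts of the Kato class, including measures.

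N.V. Krylov in \cite{Kr21}, \cite{Kr21b} (2021) reached the critical space $L_{d}$, with VMO leading coefficients. Those papers are our starting point. Their probabilistic part rests on estimates of Aleksandrov type, such as
\begin{equation}\label{AK}
E\int_{0}^{\tau}F(x_{t})\,dt\leq M\Big(R+E\int_{0}^{\tau}|b(x_{t})|\,dt\Big),
\end{equation}
where $\tau$ is the exit time from a ball of radius $R$ and $M=N(d)\|F\|_{L_{d}}$ (see \cite{Kr86}). Later Krylov extended his theory to Morrey drifts, see \cite{Kr26}. Time dependent critical drifts are treated by M. R\"ockner and G. Zhao in \cite{RZ20}.

The widest size condition for \eqref{sde} known to us is the weak form-boundedness used by D. Kinzebulatov and Yu.A. Sem\"enov \cite{Ki17}, \cite{KS20}. It covers $L_{d}$, the Kato class, form-bounded drifts, and Morrey classes with exponent greater than one, and uniqueness is known there among solutions constructed by approximation or satisfying extra estimates. We refer to the survey \cite{Ki23}. That class, with a small constant, is properly contained in ours. For instance, \eqref{cap} allows $|b(x)|\leq f(x^{1})$ with any $f\in L_{1}(\bR)$, so that it includes both $L_{d}$ and the one-dimensional condition (Remarks \ref{rem1} and \ref{rem2}). Distributional drifts, as in the recent article \cite{CHZ26}, are subject to smoothness conditions and lie in a different direction.

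The idea of summing a Neumann series in a space weighted by $|b|$ comes from \cite{Ki17}, where the gradient of the Green's function is estimated by its absolute value. We keep its cancellation instead, and use the nonhomogeneous Calder\'on--Zygmund theory of F. Nazarov, S. Treil, A. Volberg, and X. Tolsa. To our knowledge the connection between singular drifts and $\kappa$ is new.

\mysection{Capacity and singular integrals}

By $B_{r}(x)$ we denote open balls, $B_{r}=B_{r}(0)$, and $\|\nu\|$ is the total variation of a measure $\nu$. A function $F$ is identified with the measure $F\,dx$. Unless other dependence is indicated, the constants $N$ in this section depend only on $d$. Set
$$
R\nu=K*\nu,\quad R_{r}\nu(x)=\int_{|x-y|>r}K(x-y)\,\nu(dy),\quad R_{*}\nu=\sup_{r>0}|R_{r}\nu| .
$$

The capacity $\kappa$ is monotone, translation invariant, and homogeneous of degree $d-1$. It is finite by the divergence theorem. Since $|RI_{E}|\leq N|E|^{1/d}$,
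\begin{equation}\label{vol}
|E|^{1-1/d}\leq N\kappa(E).
\end{equation}
Hence $[\,\cdot\,]_{\rho}$ is a translation invariant monotone norm, $[rF(r\,\cdot)]_{\rho/r}=[F]_{\rho}$, and $[1]_{1}\leq N$. By covering with balls of unit diameter, for $F\geq0$ and $r\leq1$,
\begin{equation}\label{growth}
[FI_{B_{2}(z)}]\leq N[F]_{1},\qquad \int_{B_{r}(z)}F\,dx\leq N[F]_{1}r^{d-1}.
\end{equation}

Call a Radon measure $\sigma$ \emph{admissible} if $\sigma(B_{r}(x))\leq r^{d-1}$ and
$\|R_{r}(\phi\sigma)\|_{L_{2}(\sigma)}\leq\|\phi\|_{L_{2}(\sigma)}$ for all $r$, $x$, and $\phi$ with compact support. The following lemma collects the known facts we need.

\begin{lemma}\label{known}
(i) If $\sigma\geq0$ has compact support and $\|R\sigma\|_{L_{\infty}}\leq1$, then $\sigma/N$ is admissible.

(ii) If $\sigma$ is admissible, then $\sigma(E)\leq N\kappa(E)$ for compact $E$, and $t\sigma(R_{*}\nu>t)\leq N\|\nu\|$ for all $t>0$ and finite signed measures $\nu$.

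(iii) If $\sigma(B_{r}(x))\leq r^{d-1}$ for all balls and $t\sigma(R_{*}\nu>t)\leq\|\nu\|$ for all $t$ and $\nu$, then $\|R_{*}(\phi\sigma)\|_{L_{s}(\sigma)}\leq N(d,s)\|\phi\|_{L_{s}(\sigma)}$ for $s\in(1,\infty)$.
\end{lemma}

Assertion (i) is a case of the $T1$ theorem (\cite{NTV03}, \cite{Vo03}, Chapter 9 of \cite{To14}). The first part of (ii) is obtained by the Davie--\O ksendal dualization (\cite{DO82}, \cite{Vo03}), and the second part is in \cite{NTV98}. Assertion (iii) follows from the good lambda theorem and Cotlar's inequality (Chapter 2 of \cite{To14}).

\begin{lemma}\label{CZ}
Let $F\geq0$, $[F]<\infty$, and $\mu=F\,dx$. Then for $s\in(1,\infty)$
$$
t\mu(R_{*}\nu>t)\leq N[F]\,\|\nu\|,\qquad
\|R_{*}(\phi F)\|_{L_{s}(\mu)}\leq N(d,s)[F]\,\|\phi\|_{L_{s}(\mu)} .
$$
\end{lemma}

Proof. Take a compact $E\subset\{R_{*}\nu>t\}$ and a measure $\sigma$ from the definition of $\kappa(E)$. Lemma \ref{known} (i), (ii) gives $t\sigma(E)\leq N\|\nu\|$. Therefore $t\mu(E)\leq t[F]\kappa(E)\leq N[F]\,\|\nu\|$, which yields the first estimate. For the second one apply Lemma \ref{known} (iii) to $\mu/(N[F])$. \qed

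\begin{remark}\label{rem1}
By \eqref{vol}, $[b]_{\rho}\leq N\sup_{z}\|b\|_{L_{d}(B_{\rho}(z))}$, so that $[b]_{\rho}\to0$ as $\rho\downarrow0$ if $b\in L_{d}$.

More generally, let $b$ be weakly form-bounded, which means that the operator $|b|^{1/2}(\lambda-\Delta)^{-1/2}|b|^{1/2}$ has norm at most $\delta$ in $L_{2}$ for some $\lambda>0$. The kernel of $(\lambda-\Delta)^{-1/2}$ dominates $N^{-1}|x|^{1-d}$ for $|x|\leq\rho:=\lambda^{-1/2}$. Hence, if $\operatorname{diam}E\leq\rho$ and $\mu=|b|I_{E}\,dx$, then
\begin{equation}\label{wfb}
\iint|x-y|^{1-d}\phi(x)\phi(y)\,\mu(dx)\mu(dy)\leq N\delta\int\phi^{2}\,d\mu
\end{equation}
for $\phi\geq0$. It follows that $\mu/(N\delta)$ is admissible, and $[b]_{\rho}\leq N\delta$.
\end{remark}

\begin{remark}\label{rem2}
Write $x=(x^{1},x')$ and let $|b(x)|=f(x^{1}-\varphi(x'))$, where $\varphi$ is Lipschitz and $0\leq f\in L_{1}(\bR)$. The surface measure on the graph of $\varphi$ is a multiple of an admissible measure (\cite{CMM82} and the method of rotations). By Lemma \ref{known} (ii) and Fubini's theorem, $[b]_{\rho}$ is at most a constant times the supremum of the integrals of $f$ over intervals of length $N(\varphi)\rho$. Thus $[b]_{\rho}\to0$ as $\rho\downarrow0$.

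Now take $\varphi=0$ and $f(s)=|s|^{-1}|\ln|s||^{-3/2}I_{|s|<1/2}$. If $\phi=1$ and $E=\{|x^{1}|\leq r,|x'|\leq\rho/4\}$, the ratio of the two integrals in \eqref{wfb} grows at least like $|\ln r|^{1/2}$ as $r\downarrow0$. So this $b$ is not weakly form-bounded with any $\delta$ and $\lambda$.
\end{remark}

\mysection{The resolvent equation for large $\lambda$}

Fix $p>d$ and set $\alpha=1-(d-1)/p$. In this section and the next one $N=N(d,p)$. Take a function $F>0$ with $[F]_{1}\leq1$ and let $\cL_{p}(F)$ be the space of functions with finite norm
$$
\|\phi\|_{p,F}=\sup_{z}\Big(\int_{B_{1}(z)}|\phi|^{p}F\,dx\Big)^{1/p}.
$$
Let $G_{\lambda}$ be the kernel of $(\lambda-\Delta)^{-1}$. Computing the flux of $DG_{\lambda}$ through spheres, we find
$$
-DG_{\lambda}(x)=K(x)\int_{|y|>|x|}\lambda G_{\lambda}(y)\,dy .
$$
Since $\lambda G_{\lambda}$ is a probability density, $-DG_{\lambda}$ is an average of the kernels $K(x)I_{|x|\leq r}$. Hence for any $\lambda>0$ and $\nu\in L_{1}$
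\begin{equation}\label{avg}
|DG_{\lambda}*\nu|\leq2R_{*}\nu\quad\text{(a.e.)}.
\end{equation}

\begin{lemma}\label{pot}
Let $\lambda\geq1$, $\phi\in\cL_{p}(F)$, and $u=G_{\lambda}*(\phi F)$. Then
$$
\|Du\|_{p,F}\leq N[F]_{1}\|\phi\|_{p,F},
$$
$$
\lambda^{\alpha/2}\sup|u|+\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^{\alpha}}\leq N\|\phi\|_{p,F}.
$$
\end{lemma}

Proof. By H\"older's inequality and \eqref{growth}, for $r\leq1$,
\begin{equation}\label{mor}
\int_{B_{r}(z)}|\phi|F\,dx\leq N[F]_{1}^{1-1/p}\|\phi\|_{p,F}\,r^{d-2+\alpha}.
\end{equation}
This gives the second estimate by the usual bounds for potentials of measures of Morrey type.

To estimate $Du$ in $B_{1}(z)$, split $\phi$ into its parts inside and outside $B_{2}(z)$. The first part is handled by \eqref{avg} and Lemma \ref{CZ} applied to $FI_{B_{2}(z)}$. For the second part we use \eqref{mor} and the bound $|DG_{\lambda}(x)|\leq Ne^{-|x|/2}$, $|x|\geq1$. They show that its contribution to $|Du|$ in $B_{1}(z)$ is at most $N[F]_{1}^{1-1/p}\|\phi\|_{p,F}$. It remains to note that the integral of $F$ over $B_{1}(z)$ is at most $N[F]_{1}$. \qed

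\begin{theorem}\label{pde}
There is $\varepsilon_{1}=\varepsilon_{1}(d,p)\in(0,1]$ with the following property. Let $|b|\leq F$, $[F]_{1}\leq\varepsilon_{1}$, $\lambda\geq1$, and $f/F\in\cL_{p}(F)$. Then there is a unique bounded $u\in W^{1}_{1,\loc}$ with $Du\in\cL_{p}(F)$ such that $\lambda u-Lu=f$ in the sense of distributions. It satisfies
\begin{equation}\label{est}
\|Du\|_{p,F}+\lambda^{\alpha/2}\sup|u|+\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^{\alpha}}\leq N\|f/F\|_{p,F}.
\end{equation}
\end{theorem}

Proof. In the indicated class the equation is equivalent to $u=G_{\lambda}*(f+b\cdot Du)$. By Lemma \ref{pot}, for small $\varepsilon_{1}$ the map $v\to DG_{\lambda}*(f+b\cdot v)$ is a contraction in $\cL_{p}(F)$ with constant $1/2$, and its fixed point satisfies $\|v\|_{p,F}\leq\|f/F\|_{p,F}$. The rest of \eqref{est} follows from the same lemma with $\phi=(f+b\cdot v)/F$. \qed

\mysection{Existence and weak uniqueness for It\^o's equation}

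We use the following classical facts (see \cite{Kr77}). If $b$ is bounded, \eqref{sde} has a weakly unique solution, which is a Markov process. If $f$ is also bounded and $\lambda>0$, the function
\begin{equation}\label{res}
u(x)=E_{x}\int_{0}^{\infty}e^{-\lambda t}f(x_{t})\,dt
\end{equation}
is the unique solution of $\lambda u-Lu=f$ that is bounded along with its gradient. It belongs to $W^{2}_{s,\loc}$ for all $s<\infty$.

\begin{lemma}\label{bdd}
Let $b$ be bounded, $|b|\leq F$, $\inf F>0$, and $[F]_{1}\leq\varepsilon_{1}$. Then for Borel $f\geq0$, $T>0$, $s\geq0$, $h\in(0,1]$, and $k=1,2,\ldots$
\begin{equation}\label{kry}
E_{x}\int_{0}^{T}f(x_{t})\,dt\leq Ne^{T}\Big(\int f^{p}F^{1-p}\,dx\Big)^{1/p},
\end{equation}
\begin{equation}\label{mom}
E_{x}\Big(\int_{s}^{s+h}|b(x_{t})|\,dt\Big)^{k}\leq k!\,(Nh^{\alpha/2})^{k}.
\end{equation}
\end{lemma}

Proof. For bounded $f$ the function \eqref{res} satisfies \eqref{est}. Taking $\lambda=1$ and using monotone convergence, we get \eqref{kry}. Taking $f=|b|$ and $\lambda=1/h$, we get \eqref{mom} for $k=1$, $s=0$, and all $x$. The general case follows by the Markov property. \qed

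Call a solution of \eqref{sde} \emph{$p$-regular} if there are stopping times $\tau_{k}\uparrow\infty$ and constants $N_{k}$ such that for all Borel $f\geq0$
\begin{equation}\label{reg}
E\int_{0}^{\tau_{k}}f(x_{t})\,dt\leq N_{k}\Big(\int f^{p}(1+|b|)^{1-p}\,dx\Big)^{1/p}.
\end{equation}

\begin{theorem}\label{main}
There is $\varepsilon_{0}=\varepsilon_{0}(d,p)>0$ such that, if $[b]_{\rho}\leq\varepsilon_{0}$ for some $\rho\in(0,\infty)$, then the following holds.

(i) For every $x$ equation \eqref{sde} has a $p$-regular solution, and all such solutions have the same law $P_{x}$.

(ii) The laws $P_{x}$ form a strong Markov family. For bounded Borel $f$ and $\lambda\geq\rho^{-2}$ the function \eqref{res} is H\"older continuous with exponent $\alpha$.

(iii) Let $b_{n}$ be bounded, $[b_{n}]_{\rho}\leq\varepsilon_{0}$, and $b_{n}\to b$ in $L_{1,\loc}$. Then the laws of the solutions of \eqref{sde} with $b_{n}$ in place of $b$ converge weakly to $P_{x}$.
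\end{theorem}

Both truncations and mollifications of $b$ satisfy the conditions in (iii).

Proof. By scaling we may take $\rho=1$. Let $b_{n}$ be as in (iii) and set
$$
F=|b|+\varepsilon_{0},\qquad F_{n}=F+|b_{n}| .
$$
Then $[F_{n}]_{1}\leq N(d)\varepsilon_{0}$. We choose $\varepsilon_{0}$ so that this is less than both $\varepsilon_{1}(d,p)$ and $\varepsilon_{1}(d,2p)$.

\emph{Step 1. Existence.} Let $x^{n}_{t}$ be the solutions with drifts $b_{n}$. By \eqref{mom} and Kolmogorov's criterion their laws are tight. Let $x_{t}$ have one of the limit laws.

Estimate \eqref{kry} holds for $x^{n}_{t}$ with $F_{n}$, and hence with $F\leq F_{n}$. It passes to the limit for continuous $f$ with compact support, and by duality extends to all Borel $f\geq0$. Taking $f=|b|I_{B_{r}}$, we see that $\int_{0}^{T}|b(x_{t})|\,dt<\infty$ (a.s.).

Fix a ball $B$ and $\gamma>0$. Since $|b|^{p}F^{1-p}\leq|b|$, there is a bounded continuous $\tilde b$ with $\int_{B}|b-\tilde b|^{p}F^{1-p}\,dx\leq\gamma^{p}$. As $|b_{n}-b|\leq F_{n}$, estimate \eqref{kry} yields
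$$
E\int_{0}^{T}(|b_{n}-\tilde b|I_{B})(x^{n}_{t})\,dt\leq Ne^{T}\big(\|b_{n}-b\|_{L_{1}(B)}^{1/p}+\gamma\big).
$$
The same expression with $b$ and $x_{t}$ in place of $b_{n}$ and $x^{n}_{t}$ is at most $Ne^{T}\gamma$. Hence we can pass to the limit in the martingale identities for $v\in C^{\infty}_{0}(B)$, and $v(x_{t})-\int_{0}^{t}Lv(x_{s})\,ds$ is a martingale. By L\'evy's theorem $x_{t}$ solves \eqref{sde}. It is $p$-regular with $\tau_{k}=k$.

\emph{Step 2. Uniqueness.} Now let $b_{n}=bI_{|b|\leq n}$. Fix $\lambda\geq1$ and a bounded Borel $f$, and let $u_{n}$ be the function \eqref{res} for the drift $b_{n}$. By \eqref{est}, used with $p$ and with $2p$, the $u_{n}$ are bounded in $C^{\alpha}$ and the $Du_{n}$ are bounded in $\cL_{2p}(F)$. Along a subsequence $u_{n}\to u$ locally uniformly, where $u\in C^{\alpha}$.

Let $x_{t}$ be any $p$-regular solution. We may assume that $\tau_{k}\leq k$ and that $|x_{t}|\leq k$ for $t<\tau_{k}$. It\^o's formula applies to $u_{n}(x_{t})$. Indeed, under mollification $D^{2}u_{n}$ converges in $L_{p,\loc}$, which suffices by \eqref{reg}, and $Du_{n}$ converges locally uniformly. Hence
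$$
e^{-\lambda t}u_{n}(x_{t})+\int_{0}^{t}e^{-\lambda s}\big(f-(b-b_{n})\cdot Du_{n}\big)(x_{s})\,ds
$$
stopped at $\tau_{k}$ is a martingale. By \eqref{reg} and H\"older's inequality,
$$
E\int_{0}^{\tau_{k}}(|b-b_{n}|\,|Du_{n}|)(x_{s})\,ds\leq
N_{k}'\|Du_{n}\|_{2p,F}\Big(\int_{B_{k}}FI_{|b|>n}\,dx\Big)^{1/(2p)},
$$
where $N_{k}'$ is independent of $n$. The right-hand side tends to zero as $n\to\infty$.

It follows that $e^{-\lambda t}u(x_{t})+\int_{0}^{t}e^{-\lambda s}f(x_{s})\,ds$ is a bounded martingale. So for any finite stopping time $\tau$
\begin{equation}\label{markov}
E\Big\{\int_{0}^{\infty}e^{-\lambda t}f(x_{\tau+t})\,dt\,\Big|\,\cF_{\tau}\Big\}=u(x_{\tau}).
\end{equation}
The function $u$ depends neither on the solution nor on its starting point. Iterating \eqref{markov} determines the Laplace transforms, in the time increments, of all finite-dimensional distributions of $x_{\tau+\cdot}$ given $\cF_{\tau}$. This proves uniqueness and (ii). Assertion (iii) now follows from Step 1. \qed

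\mysection{Two estimates for which the capacity condition is necessary}

For a bounded $b$ with compact support and $\lambda>0$ set
$$
Q_{\lambda}(b)=\lambda\int_{\bR^{d}}E_{x}\int_{0}^{\infty}e^{-\lambda t}|b(x_{t})|\,dt\,dx .
$$
If $x_{t}$ is replaced here by $x+\sqrt2\,w_{t}$, the result is $\|b\|_{L_{1}}$.

\begin{theorem}\label{born}
(i) There is $\varepsilon=\varepsilon(d)>0$ such that, if $b$ is bounded, has compact support, and $[b]\leq\varepsilon$, then for all $\lambda>0$
\begin{equation}\label{two}
(1/2)\|b\|_{L_{1}}\leq Q_{\lambda}(b)\leq(3/2)\|b\|_{L_{1}}.
\end{equation}

(ii) Let $F\geq0$ be Borel. Suppose that the left inequality in \eqref{two} holds for all $\lambda>0$ and all bounded $b$ with compact support such that $|b|\leq F$. Then $[F]\leq2$.
\end{theorem}

Proof. Let $u$ be given by \eqref{res} with $f=|b|$. Then $u=G_{\lambda}*(|b|+b\cdot Du)$, so that
\begin{equation}\label{Q}
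Q_{\lambda}(b)=\int(|b|+b\cdot Du)\,dx .
\end{equation}
With $\mu=|b|\,dx$, Lemma \ref{CZ} and \eqref{avg} give
$$
\|Du\|_{L_{2}(\mu)}\leq N(d)[b]\big(\|\mu\|^{1/2}+\|Du\|_{L_{2}(\mu)}\big).
$$
For small $[b]$ we get $\|Du\|_{L_{2}(\mu)}\leq\|\mu\|^{1/2}/2$, and (i) follows from \eqref{Q}.

To prove (ii), take a compact $E$ and set $f=(F\wedge n)I_{E}$. Apply Schauder's fixed point theorem to the map $v\to DG_{\lambda}*(f(1-|v|)_{+})$ in $C(E,\bR^{d})$. We obtain a function $u\in C^{1}$ with
$$
u=G_{\lambda}*\sigma_{\lambda},\qquad \sigma_{\lambda}=f(1-|Du|)_{+}.
$$
In the bounded open set $\{|Du|>1\}$ we have $\Delta u=\lambda u$, so $|Du|^{2}$ is subharmonic there and equals one on the boundary. Hence this set is empty.

Let $b=-fDu/|Du|$, where $0/0$ stands for a fixed unit vector. Then $|b|=f$ and $\sigma_{\lambda}=|b|+b\cdot Du$. Thus $\lambda u-Lu=|b|$, and by \eqref{Q} and our assumption $\|\sigma_{\lambda}\|\geq\|f\|_{L_{1}}/2$.

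We have $0\leq\sigma_{\lambda}\leq f$, and $DG_{\lambda}\to-K$ in $L_{1,\loc}$ as $\lambda\downarrow0$. Therefore any weak$^{*}$ limit $\sigma$ of $\sigma_{\lambda}$ is supported in $E$ and satisfies $|R\sigma|\leq1$. Hence $\kappa(E)\geq\|f\|_{L_{1}}/2$, and it remains to let $n\to\infty$. \qed

\begin{theorem}\label{nec}
Let $F\geq0$ be Borel, $M>0$, and let $\tau$ be the exit time from $B_{R}$. Suppose that \eqref{AK} holds for all $x\in B_{R}$ and all bounded Borel $b$. Then $[FI_{B_{R/2}}]\leq N(d)M$.
\end{theorem}

Proof. We may take $R=1$. Let $V_{n}\in W^{2}_{p}(B_{1})$ vanish on $\partial B_{1}$ and solve
$$
\Delta V_{n}+F\wedge n+n(|DV_{n}|-M)_{+}=0 .
$$
Such a solution exists by the Leray--Schauder theorem, because the last term is a first order term with coefficients bounded by $n$. Put
$$
b=n\frac{DV_{n}}{|DV_{n}|}I_{|DV_{n}|>M}.
$$
Then $LV_{n}=M|b|-F\wedge n$, so It\^o's formula and \eqref{AK} show that $V_{n}\leq M$. Also $V_{n}\geq0$, since $V_{n}$ is superharmonic.

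For $0\leq\zeta\in C^{\infty}_{0}(B_{1})$ we have
$$
n\int\zeta(|DV_{n}|-M)_{+}\,dx\leq-\int V_{n}\Delta\zeta\,dx\leq M\|\Delta\zeta\|_{L_{1}}.
$$
Hence a weak$^{*}$ limit $V$ of $V_{n}$ satisfies $0\leq V\leq M$, $|DV|\leq M$, and $-\Delta V\geq F$ in $B_{1}$.

Fix $\zeta$ equal to one in $B_{1/2}$ and set $\sigma=-\zeta\Delta V$. Then
$$
R\sigma=-D(\zeta V)+R(2D\zeta\cdot DV+V\Delta\zeta),
$$
so that $|R\sigma|\leq NM$. By Lemma \ref{known} (i), (ii), $\sigma(E)\leq NM\kappa(E)$ for all compact $E$. Since $\sigma\geq FI_{B_{1/2}}$, the assertion follows. \qed

\mysection{It\^o processes in the plane}\label{secplane}

In this section and the next one $d=2$, $\bR^{2}=\bC$, and the constants $N$ are absolute unless stated otherwise. For a finite complex measure $\nu$ with compact support set
$$
C\nu(z)=\frac{1}{2\pi}\int\frac{\nu(dy)}{z-y}.
$$
Then $2\bar\partial C\nu=\nu$ and $\Delta\Re C\nu=\Div\nu$. In particular, if a measure $g$ has compact support and $\Delta g=\Div\nu$, then $g=\Re C\nu$.

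The weak type estimate in Lemma \ref{CZ} cannot be integrated in $t$. The next lemma shows that positivity removes this obstacle. The truncation in its proof is borrowed from the complex variable proof of Kolmogorov's inequality for conjugate functions. For $F\in L_{2}$ estimate \eqref{strong} also follows from Theorem A of \cite{GRS24}.

\begin{lemma}\label{trunc}
Let $\nu\in L_{1}$ have compact support and let $H=C\nu$ satisfy $\Re H\geq0$. Then for $F\geq0$ with $[F]<\infty$ and $t>0$
\begin{equation}\label{level}
\int_{|H|>t}F\,dx\leq N[F]\int\frac{t|H|}{(t+|H|)^{3}}\,|\nu|\,dx .
\end{equation}
Consequently,
\begin{equation}\label{strong}
\int|H|F\,dx\leq N[F]\,\|\nu\|_{L_{1}}.
\end{equation}
\end{lemma}

Proof. Let $\Phi(z)=z^{2}/(z+t)^{2}$. If $\Re z\geq0$, then $|\Phi(z)|\leq1$ and $|\Phi'(z)|\leq Nt|z|(t+|z|)^{-3}$. If in addition $|z|>t$, then $|\Phi(z)|>1/4$.

Mollification preserves the inequality $\Re H\geq0$, and $\Phi$ is holomorphic. So the chain rule for the mollified $H$ gives in the limit $2\bar\partial\Phi(H)=\Phi'(H)\nu$. As $\Phi(H)$ vanishes at infinity,
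$$
\Phi(H)=C(\Phi'(H)\nu).
$$
Now \eqref{level} follows from the first estimate in Lemma \ref{CZ}. Integrating \eqref{level} over $t\in(0,\infty)$ gives \eqref{strong}. \qed

Consider a process
\begin{equation}\label{semi}
x_{t}=x+\sqrt2\,w_{t}+A_{t},
\end{equation}
where $w_{t}$ is a Wiener process relative to a filtration and $A_{t}$ is a continuous adapted process with $A_{0}=0$ and finite variation $|A|_{t}$ on each $[0,t]$. Set
$$
\tau_{k}=\inf\{t:t+|x_{t}|+|A|_{t}\geq k\}.
$$
For a stopping time $\tau\leq\tau_{k}$ let $\omega$ be the law of $x_{\tau}$, and define measures with compact support by
$$
\int\psi\,dg=E\int_{0}^{\tau}\psi(x_{t})\,dt,\qquad\int\psi\,d\nu=E\int_{0}^{\tau}\psi(x_{t})\,dA_{t}.
$$
It\^o's formula says that
\begin{equation}\label{FP}
\Delta g=\Div\nu+\omega-\delta_{x}.
\end{equation}

We also need an elementary fact. If $\eta$ is a finite signed measure of total mass zero on a closed disc $B$, then $\eta=\Div m$, where
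\begin{equation}\label{m}
|m(z)|\leq NI_{B}(z)\int|z-y|^{-1}\,|\eta|(dy).
\end{equation}
To see this, join $y$ by segments to all points of $B$ and average, as in Lemma 7.16 of \cite{GT}.

Together with Theorem \ref{nec}, the following result identifies the best constant in \eqref{AK} for $d=2$, up to absolute factors and the size of the disc.

\begin{theorem}\label{plane}
Let $x_{t}$ be as in \eqref{semi}, $x\in B_{R}$, and let $\tau$ be the exit time of $x_{t}$ from $B_{R}$. Then for Borel $F\geq0$
$$
E\int_{0}^{\tau}F(x_{t})\,dt\leq N[FI_{B_{R}}]\,(R+E|A|_{\tau}).
$$
\end{theorem}

Proof. By monotone convergence we may replace $\tau$ with $\tau\wedge\tau_{k}$. By \eqref{FP} and \eqref{m}, $\Delta g=\Div(\nu+m)$, where $\|\nu+m\|\leq E|A|_{\tau}+NR$. Hence $g$ has the density $\Re C(\nu+m)\geq0$. It remains to apply \eqref{strong} to mollifications of $\nu+m$ and use Fatou's lemma. \qed

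\begin{theorem}\label{uncond}
There is an absolute constant $\varepsilon>0$ such that, if $d=2$ and $[b]_{\rho}\leq\varepsilon$ for some $\rho$, then for every $x$ equation \eqref{sde} has a solution, and all its solutions have the same law.
\end{theorem}

Proof. Let $\rho=1$, $\varepsilon\leq\varepsilon_{0}(2,3)$, and $F=|b|+\varepsilon$. By Theorem \ref{main} it suffices to show that every solution is $3$-regular. Define $g,\nu,\omega$ with $\tau=\tau_{k}$. By H\"older's inequality \eqref{reg} will follow if we prove that
\begin{equation}\label{goal}
\int g^{3/2}F\,dx<\infty .
\end{equation}

As in the preceding proof, $g$ is a function, and it is dominated by the convolution of $|z|^{-1}$ with a finite measure. Also $\nu=bg$. Take a disc $B$ of diameter one and $0\leq\zeta\in C^{\infty}_{0}(B)$. Then
$$
\Delta(\zeta g)=\Div(\zeta bg+2gD\zeta)+\eta,\qquad
\eta=\zeta(\omega-\delta_{x})-gb\cdot D\zeta-g\Delta\zeta .
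$$
The measure $\eta$ has total mass zero. By \eqref{m} we can write $\zeta g=\Re H$ and $H=C\nu'$, where
$$
|\nu'|\leq I_{B}|b|\,|H|+M,\qquad M(z)=I_{B}(z)\int|z-y|^{-1}\eta'(dy),
$$
and $\eta'\geq0$ is a finite measure. We have $M\in L_{1}$. Moreover $[M]<\infty$, because by \eqref{vol}
$$
\int_{E}|z-y|^{-1}\,dz\leq N|E|^{1/2}\leq N\kappa(E).
$$
Choose $\delta>0$ so that $\delta[M]\leq\varepsilon$ and set $W=FI_{B}+\delta M$. Then $W\in L_{1}$, $[W]\leq N\varepsilon$, and $|\nu'|\leq(|H|+\delta^{-1})W$.

For $T>0$ set $S=|H|\wedge T$ and $J=\int S^{3/2}W\,dx$, which is finite. Observe that for $s>0$
$$
\int_{0}^{T}\frac{t^{3/2}s}{(t+s)^{3}}\,dt\leq N\min(s^{1/2},T^{5/2}s^{-2}).
$$
For $s=|H|$ the minimum is at most $S^{1/2}$, and its product with $|H|$ is at most $S^{3/2}$. We multiply \eqref{level}, written for $W$ and $\nu'$, by $t^{1/2}$ and integrate over $(0,T)$. This gives
$$
J\leq N\varepsilon\Big(J+\delta^{-1}\int S^{1/2}W\,dx\Big)\leq N\varepsilon\big(J+\delta^{-1}J^{1/3}\|W\|_{L_{1}}^{2/3}\big).
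$$
If $N\varepsilon\leq1/2$, then $J\leq\delta^{-3/2}\|W\|_{L_{1}}$. Letting $T\to\infty$, we get $\int(\zeta g)^{3/2}F\,dx<\infty$. Since $g$ has compact support, \eqref{goal} follows. \qed

\mysection{Plane sets that carry no drift}

Say that a compact $E\subset\bR^{2}$ \emph{carries a drift} if there is a process \eqref{semi} such that
$$
\int_{0}^{\infty}I_{x_{t}\notin E}\,d|A|_{t}=0\quad\text{(a.s.)}
$$
and $A$ is not identically zero with positive probability. No Markov property is required.

\begin{theorem}\label{painleve}
A compact $E\subset\bR^{2}$ carries a drift if and only if it is not removable for bounded analytic functions.
\end{theorem}

Proof. Let $E$ be removable and let $A$ vary only when $x_{t}\in E$. Take any stopping time $\tau\leq\tau_{k}$ and define $g,\nu,\omega$ as in Section \ref{secplane}. Then $\nu$ is supported in $E$. By \eqref{FP},
$$
2\pi\Re C\nu(z)=2\pi g(z)+\ln|z-x|-\int\ln|z-y|\,\omega(dy).
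$$
The function $h=\exp(-\pi C\nu)$ is holomorphic outside $E$ and tends to one at infinity. Since $g\geq0$, the function $|z-x|\,|h|^{2}$ is bounded on bounded subsets of $\bC\setminus E$. Hence $(z-x)h$ and $(z-x)h^{2}$ extend to entire functions. By Liouville's theorem they have the form $z-a$ and $z-a'$.

Then $(z-a)^{2}=(z-x)(z-a')$, so $a=x$ and $h\equiv1$. It follows that $C\nu=0$ near infinity, and therefore $EA_{\tau}=\nu(\bC)=0$. As $\tau\leq\tau_{k}$ is arbitrary, $A_{t\wedge\tau_{k}}$ is a continuous martingale of bounded variation. Thus $A\equiv0$.

Now let $E$ be nonremovable. By Tolsa's theorem \cite{To03} there is a nonzero measure $\sigma\geq0$ on $E$ with bounded $R\sigma$. Let $\sigma_{n}$ be its mollifications. After multiplying $\sigma$ by a small constant, we have $[\sigma_{n}]\leq\varepsilon_{0}(2,3)$ by Lemma \ref{known} (i), (ii). Let $x^{n}_{t}$ solve \eqref{sde} with $x=0$ and $b=(\sigma_{n},0)$, and put
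$$
a^{n}_{t}=\int_{0}^{t}\sigma_{n}(x^{n}_{s})\,ds .
$$
By \eqref{mom}, the pairs $(w,a^{n})$ are tight and $E(a^{n}_{t})^{2}\leq N(1+t)^{2}$. Any limit $(w,a)$ defines a process \eqref{semi} with $A=(a,0)$, where $a$ is continuous and increasing. The supports of $\sigma_{n}$ shrink to a subset of $E$, so $a$ grows only when $x_{t}\in E$.

To see that $a\not\equiv0$, set $U_{n}=G_{1}*\sigma_{n}$. Since $DG_{1}+K$ is bounded, $|DU_{n}|\leq M$ with $M$ independent of $n$. By It\^o's formula,
$$
U_{n}(0)=E\int_{0}^{\infty}e^{-t}\big(\sigma_{n}(1-D_{1}U_{n})\big)(x^{n}_{t})\,dt\leq(1+M)E\int_{0}^{\infty}e^{-t}a^{n}_{t}\,dt .
$$
The numbers $U_{n}(0)$ are bounded away from zero. Hence $E\int_{0}^{\infty}e^{-t}a_{t}\,dt>0$. \qed

\begin{remark}
The four-corner Cantor set has positive length and is hit by Brownian motion, but it is removable (see \cite{To14}). So it carries no drift. On the other hand, every compact subset of positive length of a Lipschitz curve carries one.
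\end{remark}

\mysection{Balls are not enough}

In this section $d\geq3$, the constants $N$ may depend on all objects fixed before they appear, and
$$
\|b\|_{M}=\sup_{x,r}r^{1-d}\int_{B_{r}(x)}|b|\,dy .
$$

\begin{theorem}\label{balls}
For any $\varepsilon>0$ there is a $b$ with compact support, smooth outside the origin, such that $\|b\|_{M}\leq\varepsilon$,
$$
\lim_{r\downarrow0}\,\sup_{x}r^{1-d}\int_{B_{r}(x)}|b|\,dy=0,
$$
and equation \eqref{sde} with $x=0$ has no solution.
\end{theorem}

For $\nu\in C^{\infty}_{0}(\bR^{d},\bR^{d})$ set $g_{\nu}=1+K^{i}*\nu^{i}$. Call $\nu$ \emph{proper} if $g_{\nu}>0$, and in that case set $b_{\nu}=\nu/g_{\nu}$. Then
\begin{equation}\label{inv}
\Delta g_{\nu}=\Div(b_{\nu}g_{\nu}),
\end{equation}
so that $g_{\nu}$ is an invariant density for the drift $b_{\nu}$.

We first construct a small drift whose net push $\int\nu\,dx$ exceeds its total size. It is a long thin jet that slightly attracts the process.

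\begin{lemma}\label{cell}
For any $\varepsilon>0$ there are a proper $\nu_{0}$ supported in $B_{1}$ and numbers $m>0$, $\theta\in(0,1)$ such that
$$
\int\nu_{0}\,dx=me_{d},\qquad\int|b_{\nu_{0}}|\,dx=\theta m,\qquad\|b_{\nu_{0}}\|_{M}\leq\varepsilon .
$$
\end{lemma}

Proof. The substitution $\nu\to r^{-1}\nu(\cdot/r)$ preserves $\theta$ and $\|b_{\nu}\|_{M}$, so the size of the support does not matter. Write $x=(x',x^{d})$ and let $D'$ be the gradient in $x'$. Take a nonzero $0\leq\beta_{0}\in C^{\infty}_{0}$ and $s>0$ so small that
$$
J_{0}:=\int\beta_{0}(2s^{2}|D'\beta_{0}|^{2}-s\beta_{0}^{2})\,dx<0 .
$$
For $l\geq2$ and $\eta>0$ set
$$
\beta(x)=\beta_{0}(x',x^{d}/l),\quad v=K^{d}*\beta,\quad\nu_{0}=\eta\beta e_{d}+\eta^{2}sD(\beta^{2}).
$$
Then $m=\eta\int\beta\,dx$ and $g_{\nu_{0}}=1+\eta v+\eta^{2}s\beta^{2}$. For fixed $l$, as $\eta\downarrow0$,
$$
|\nu_{0}|=\eta\beta\big(1+2\eta sD_{d}\beta+2\eta^{2}s^{2}|D'\beta|^{2}+O(\eta^{3})\big).
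$$
We have $\int\beta D_{d}\beta\,dx=0$, and $\int\beta v\,dx=0$ because $K$ is odd. Therefore
$$
\int|b_{\nu_{0}}|\,dx=m+\eta^{3}J+O(\eta^{4}),
$$
$$
J=\int\beta\big(2s^{2}|D'\beta|^{2}-s\beta^{2}+v^{2}-2svD_{d}\beta\big)\,dx .
$$

Since $d\geq3$, $v$ is a constant times $|x|^{2-d}*D_{d}\beta$. Hence $|v|\leq Nl^{-1}\ln l$ with $N$ independent of $l$, and $J/l\to J_{0}$ as $l\to\infty$. It remains to fix $l$ with $J<0$ and then take $\eta$ small. \qed

Next we replace a given drift with a dilute lattice of such jets. Dilute lattices are familiar from homogenization, see \cite{CM82}. Let $S=B_{3}\setminus\bar B_{2}$.

\begin{lemma}\label{refine}
Let $\varepsilon$ and $\theta$ be as in Lemma \ref{cell}, and let $\nu\in C^{\infty}_{0}(S)$ be proper. Then for small $h>0$ there are proper $\nu^{h}\in C^{\infty}_{0}(S)$ such that, as $h\downarrow0$, $g_{\nu^{h}}\to g_{\nu}$ along with first derivatives uniformly on $\partial B_{1}\cup\partial B_{4}$, and
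$$
\limsup_{h\downarrow0}\|b_{\nu^{h}}\|_{M}\leq\max(\theta\|b_{\nu}\|_{M},\varepsilon).
$$
\end{lemma}

Proof. Write $g=g_{\nu}$ and $b=b_{\nu}$. For each $x_{j}\in h\mathbb{Z}^{d}$ with $\nu(x_{j})\neq0$ take a rotation $O_{j}$ sending $e_{d}$ to the direction of $\nu(x_{j})$, and define $\rho_{j}$ by $m\rho_{j}^{d-1}=h^{d}|b(x_{j})|$. Note that $\rho_{j}=o(h)$ uniformly in $j$. Put
$$
T_{j}y=O_{j}^{-1}(y-x_{j})/\rho_{j},\quad\nu_{j}(y)=g(x_{j})\rho_{j}^{-1}O_{j}\nu_{0}(T_{j}y),\quad\nu^{h}=\sum_{j}\nu_{j}.
$$
Then $\int\nu_{j}\,dy=h^{d}\nu(x_{j})$ and $\|\nu_{j}\|_{L_{1}}\leq Nh^{d}$. So $\nu^{h}\to\nu$ weakly as measures, which gives the convergence on the two spheres.

Let $y$ lie in the cube of side $h$ centered at a lattice point $x_{j}$. Then
$$
\sum_{k\neq j}K^{i}*\nu^{i}_{k}(y)=g(y)-1+o(1)
$$
uniformly in $j$ and $y$. Indeed, the terms with $|x_{k}-y|\leq\gamma$ contribute at most $N\gamma$, and the others form a Riemann sum of a continuous function. The omitted term equals $g(x_{j})(g_{\nu_{0}}(T_{j}y)-1)$, or zero if $\nu(x_{j})=0$. Hence in this cube
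$$
g_{\nu^{h}}(y)=g(x_{j})g_{\nu_{0}}(T_{j}y)+o(1),
$$
with the second factor omitted if $\nu(x_{j})=0$. Thus $\nu^{h}$ is proper. On the support of $\nu_{j}$ we have
$$
|b_{\nu^{h}}(y)|\leq(1+o(1))\rho_{j}^{-1}|b_{\nu_{0}}(T_{j}y)|,
$$
and the integral of the right-hand side is $(1+o(1))\theta h^{d}|b(x_{j})|$.

Now consider the integral of $|b_{\nu^{h}}|$ over a ball of radius $r$. If $r\leq h/4$, the ball meets at most one of the supports, and the integral is at most $(1+o(1))\varepsilon r^{d-1}$. If $r\geq h/4$, the integral is at most $Nr^{d}$, which is at most $\varepsilon r^{d-1}$ for $r\leq\varepsilon/N$. For $r\geq\varepsilon/N$ it is at most $\theta$ times the integral of $|b|$ over the same ball, plus a uniform $o(1)$. \qed

\medskip
{\bf Proof of Theorem \ref{balls}}. We claim that for any $\varepsilon,\eta>0$ there are $b\in C^{\infty}_{0}(S)$ and $v\in C^{2}(\bar B_{4})$ such that
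\begin{equation}\label{trap}
\|b\|_{M}\leq2\varepsilon,\quad v\geq0,\quad v=0\ \text{in }B_{1},\quad v=1\ \text{on }\partial B_{4},\quad|Lv|\leq\eta .
\end{equation}

Take $\Lambda\geq2$ and a smooth $g_{0}\geq1$ equal to $\Lambda$ near $\bar B_{2}$ and to $1$ near the complement of $B_{3}$. The field $Dg_{0}$ is proper and $g_{Dg_{0}}=g_{0}$. Starting from it, we apply Lemma \ref{refine} finitely many times. This yields a proper $\nu\in C^{\infty}_{0}(S)$ such that $b=b_{\nu}$ and $g=g_{\nu}$ satisfy
$$
\|b\|_{M}\leq2\varepsilon,\qquad g\geq\Lambda/2\ \text{on }\partial B_{1},\qquad g+|Dg|\leq2\ \text{on }\partial B_{4}.
$$

Let $u$ solve $Lu=0$ in $B_{4}\setminus\bar B_{1}$ with $u=0$ on $\partial B_{1}$ and $u=1$ on $\partial B_{4}$. Then $0\leq u\leq1$, and $u$ is harmonic outside $S$. By \eqref{inv} and Green's formula,
$$
\int_{\partial B_{1}}g\,\partial_{r}u=\int_{\partial B_{4}}(g\,\partial_{r}u-\partial_{r}g)\leq N(d).
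$$
As $\partial_{r}u\geq0$ on $\partial B_{1}$, the flux of $Du$ through $\partial B_{1}$ is at most $N(d)/\Lambda$. Hence so are the spherical means of $u$ for $1\leq r\leq2$. By interior estimates for nonnegative harmonic functions, $u+|Du|\leq N(d)/\Lambda$ for $4/3\leq|y|\leq5/3$.

Fix a smooth $\zeta\geq0$ vanishing in $B_{4/3}$ and equal to one outside $B_{5/3}$, and set $v=\zeta u$. Then $|Lv|\leq N(d)/\Lambda$, which proves \eqref{trap} if $\Lambda$ is large.

Now let $r_{k}=4^{-k}$, $k\geq1$. Take $b_{k},v_{k}$ from \eqref{trap} with $\varepsilon2^{-k-1}$ and $r_{k}^{3}$ in place of $\varepsilon$ and $\eta$, and set
$$
b(y)=\sum_{k}r_{k}^{-1}b_{k}(y/r_{k}).
$$
The terms are bounded, have disjoint supports, and the sum of their $\|\cdot\|_{M}$-norms is at most $\varepsilon$. This gives the asserted properties of $b$.

The function $V_{k}(y)=v_{k}(y/r_{k})$ satisfies $|LV_{k}|\leq r_{k}$ in $B_{4r_{k}}$, because the terms with larger indices are supported where $V_{k}=0$. If $x_{t}$ solved \eqref{sde} with $x=0$, It\^o's formula would give
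$$
P\big(\sup_{t\leq1}|x_{t}|\geq4r_{k}\big)\leq r_{k}.
$$
Letting $k\to\infty$, we would get $x_{t}=0$ on $[0,1]$ (a.s.). This is impossible, since $x_{t}$ has nonzero quadratic variation. \qed

\end{document}
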